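\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\def\qed{\ \hfill$\square$\par\smallskip}
\def\bR{{\mathbf{R}}}
\def\bF{{\mathbf{F}}}
\def\bE{{\mathbf{E}}}
\def\one{{\mathbf{1}}}
\def\Prob{\mathrm{Prob}}
\def\Risk{\mathrm{Risk}}
\def\RiskOpt{\mathrm{RiskOpt}}
\def\Fro{\mathrm{Fro}}
\def\cF{{\cal F}}
\def\cH{{\cal H}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\cU{{\cal U}}
\def\cV{{\cal V}}
\def\cX{{\cal X}}
\def\cZ{{\cal Z}}
\def\wh#1{\widehat{#1}}
\def\wt#1{\widetilde{#1}}

\title{On the Complexity of Near-Optimal Recovery of Signals\\ from Indirect Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
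\begin{document}
\maketitle
\begin{abstract}
When the sensing matrix is known and the signal set is an ellitope or a spectratope, convex optimization yields estimates whose risk is within a logarithmic factor of the minimax risk. Under standard worst-case complexity assumptions, we show that no polynomial-time method extends this guarantee to all semidefinite representable signal sets, or to uncertain sensing matrices. Unless the polynomial hierarchy collapses, every such method loses a factor $n^c$ already when a signal from an explicitly given spectrahedron in $\bR^n$ is observed directly in white Gaussian noise. If factoring is hard, a polynomial loss persists on one fixed sequence of problems, even with unlimited time to design the estimate. Under the randomized Exponential Time Hypothesis, the loss is unbounded on the $\ell_1$-ball, and exceeds every power of $\ln n$ on the intersection of an $\ell_1$-ball and a box. With an uncertain sensing matrix, the problem is hard already on the Euclidean ball. The main tool is a spectrahedron of polynomial size whose points are all close to short linear combinations of encoded solutions of a given Boolean formula.
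\\~\\{\em 2020 Mathematics Subject Classification:} 62C20, 62G05, 68Q17, 90C22
\\{\em Keywords:} statistical linear inverse problems, minimax risk, computational complexity, observation matrix uncertainty
\end{abstract}

\section{Introduction}
This paper is concerned with the computational cost of near-optimal estimation in the linear inverse problem
\begin{equation}\label{obs}
\omega=Ax+\sigma\xi\in\bR^m,\qquad \xi\sim\cN(0,I_m),
\end{equation}
where the signal $x$ lies in a given convex compact set $\cX\subset\bR^n$. For general $A$ and $\cX$, one cannot expect a formula for a good estimate. The ``operational'' approach developed by Juditsky and Nemirovski \cite{PUP} asks instead for an efficient algorithm that converts the problem data into an estimate with nearly minimax risk. Such algorithms are known in the following cases.
\begin{itemize}
\item {\sl Linear forms.} When the target is a single linear form of $x$, an efficiently computable affine estimate is minimax up to an absolute constant, on every computationally tractable convex $\cX$ \cite{Don94}.
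\item {\sl Ellitopes and spectratopes.} These families include the $\ell_p$-balls with $p\geq2$, bounded intersections of concentric ellipsoids, and the unit ball of the spectral norm. On them, efficiently computable linear and polyhedral estimates of the entire signal are minimax up to logarithmic factors, for every $A$ \cite{JNlin,JNpoly,PUP}.
\item {\sl Direct observations and prediction.} Near-minimax estimates of $Ax$ are available for the $\ell_1$-ball \cite{Zhang}. For $A=I$, they are available for certain bodies of type 2 and for balls of symmetric norms \cite{Ney1,Ney2}.
\end{itemize}
Beyond such cases, the approach delivers ``presumably good'' estimates: they minimize a computable risk bound, but are not known to be near-minimax. In \cite{JNdesign}, such estimates are built for the intersection of an ellitope with a polytope, such as an $\ell_1$-ball, and the lack of near-optimality results for general $A$ is pointed out. Bekri, Juditsky and Nemirovski \cite{BJN} build them for an {\em uncertain} sensing matrix,
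\begin{equation}\label{obsu}
\omega=A[\eta]x+\sigma\xi,\qquad A[\eta]=A+{\sum}_\alpha\eta_\alpha A_\alpha,
\end{equation}
where the perturbation $\eta$ is either random or an unknown point of a given set $\cU$.

These results leave a basic question open. Could some other efficient method be near-minimax on all explicitly described convex sets, or under matrix uncertainty?

\paragraph{Our contributions.} We answer both parts of the question in the negative. The estimates may be of any form and need not take values in $\cX$. The ``loss'' below is the ratio of the risk of an estimate to the minimax risk.
\begin{itemize}
\item[A.] Our main result, in Section \ref{sec:spec}, concerns {\em spectrahedra}, the sets given by a linear matrix inequality. Unless the polynomial hierarchy collapses, no polynomial-time method has loss $O(n^c)$ on all of them, even when $A=I$. Here $c>0$ is an absolute constant. Approximating the minimax risk within a factor $n^c$ is NP-hard.
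\item[B.] In Section \ref{sec:fixed} we allow unlimited time for the design of the estimate. We give one explicit sequence of problems on which small circuits with loss $n^c$ would yield unexpectedly small circuits for factoring integers.
\item[C.] In Section \ref{sec:l1} we consider classical signal sets and general $A$, under the randomized Exponential Time Hypothesis. Loss $O(\exp\{c\sqrt{\ln n}\})$ is unattainable on the intersection of an $\ell_1$-ball and a box. Thus, adding one $\ell_1$-constraint to an ellitope rules out all polylogarithmic guarantees. On the $\ell_1$-ball itself, loss $O((\ln n)^{1-\gamma})$ is unattainable for every $\gamma>0$.
\item[D.] In Section \ref{sec:unc} we consider (\ref{obsu}) with $\cX$ the Euclidean ball. Unless ${\rm NP}={\rm RP}$, no polynomial-time method has loss $O(m^{1/2-\gamma})$ under Gaussian perturbations. Under uncertain-but-bounded perturbations, even a loss exponential in $n$ is unattainable.
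\end{itemize}

\paragraph{Related work.} Most known gaps between efficient and optimal estimation rest on average-case conjectures, such as hardness of Planted Clique \cite{BR}. The result closest to ours in subject is due to Neykov \cite{Ney1}. Using the low-degree conjecture for planted submatrix recovery, he shows that an efficiently computable gauge of $\cX$ is unlikely to suffice for near-minimax estimation. A worst-case assumption is used in \cite{ZWJ}, where the signal set is the nonconvex set of sparse vectors and the estimate is required to be sparse.

Blanc, Koch, Strassle and Tan \cite{BKST} derive tradeoffs for unrestricted PAC learners from NP-hardness. We use the principle behind their reduction: encode a witness with an error-correcting code, and guess an observation that carries little information. The additional difficulty here is that the signal set must be convex, have a short explicit description, and still have small minimax risk.

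Hardness of quadratic optimization over polytopes goes back to \cite{FL,BeRo}; for the $\ell_1$--$\ell_2$ distortion of a subspace, see \cite{Bha}. Such results do not by themselves make estimation hard, because an estimate can be near-optimal while its risk is hard to compute. The sources of our tools are indicated where the tools are used.

\paragraph{Notation and assumptions.} We recover $x$ itself, in the Euclidean norm. The {\em risk} $\Risk[\wh x]$ of a possibly randomized estimate $\wh x$ is the smallest $\rho$ such that
\[
\Prob\{\|\wh x(\omega)-x\|_2>\rho\}\leq0.1
\]
for all $x\in\cX$, and for all $\eta\in\cU$ when the perturbation is uncertain-but-bounded. The infimum of the risks of all estimates is denoted $\RiskOpt$.

A {\em routine} is a randomized Turing machine that receives the rational data of the problem, may request binary digits of the entries of $\omega$, and returns an estimate. Its running time covers both the design and the evaluation of the estimate; ``polynomial'' refers to the bit length of the data. A routine is {\em $\varkappa$-optimal} on a family of problems if $\Risk\leq\varkappa\,\RiskOpt$ on each of them. A run of $T$ steps on Gaussian input with known rational parameters can be simulated within total variation distance $2^{-r}$ in time polynomial in $T$, $r$ and the input length. This error can be made negligible in all our reductions, and we ignore it.

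A {\em formula} is a conjunction of distinct clauses with at most three literals each, and a {\em solution} is a satisfying assignment. We write $\bE_u$ for the average over $u$ in a finite set, and $\|\cdot\|_\infty$ for the largest magnitude of the entries of a vector or matrix.

\section{Known sensing matrix}
\subsection{Preliminaries}
We use two standard hypotheses.
\begin{itemize}
\item[(H1)] ${\rm NP}\not\subset{\rm coNP/poly}$. This holds unless the polynomial hierarchy collapses.
\item[(H2)] The randomized Exponential Time Hypothesis: for some $\gamma>0$, no randomized algorithm decides satisfiability of formulas in $k$ variables in time $O(2^{\gamma k})$.
\end{itemize}
They enter through the following known facts.
\begin{itemize}
\item[(F1)] \cite{VV} In randomized polynomial time, a satisfiable formula of length $\ell$ can be converted into a formula that has exactly one solution with probability $\Omega(1/\ell)$, and whose solutions restrict to solutions of the original. Hence, if unique solutions can be found in polynomial time with probability bounded away from zero, then ${\rm NP}={\rm RP}$.
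\item[(F2)] \cite{Drucker} Under (H1), for every $\gamma>0$, no randomized polynomial-time algorithm solves each satisfiable formula of length $\ell$ with probability at least $2^{-\ell^{1-\gamma}}$.
\item[(F3)] \cite{CIKP} Under (H2), no randomized algorithm running in time $2^{o(k)}$ solves each uniquely satisfiable formula in $k$ variables with probability $2^{-o(k)}$.
\end{itemize}
We also need two elementary statistical facts. If $x,x'\in\cX$ and $\|A(x-x')\|_2\leq\sigma$, the corresponding observations are at total variation distance less than $0.4$. Therefore
\begin{equation}\label{two}
\RiskOpt\geq\tfrac12\|x-x'\|_2.
\end{equation}
\begin{lemma}\label{lem:cm}
Let $P_a$ be the joint distribution of $\omega\sim\cN(a,\sigma^2I)$ and of an independent random element whose distribution does not depend on $a$. For every event $E$,
\[
P_0(E)\geq P_a(E)^2\exp\{-\|a\|_2^2/\sigma^2\}.
\]
\end{lemma}
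Indeed, the second moment of $dP_a/dP_0$ under $P_0$ is $\exp\{\|a\|_2^2/\sigma^2\}$, and the Cauchy--Schwarz inequality applies.

\subsection{The strategy}
Suppose that a formula with a unique solution can be converted into a set $\cX$ with the following properties. It contains a vector $v$ of length about 1, the solution can be read off any rough approximation of $v$, and all of $\cX$ lies within distance $\delta$ of the line $\bR v$.

For $A=I$ and $\sigma=\delta$, the minimax risk is then $O(\delta)$: with unlimited time, one finds $v$ and projects $\omega$ onto $\bR v$. A routine with loss much smaller than $1/\delta$ must therefore reveal the solution when it is fed $v+\delta\xi$. By Lemma \ref{lem:cm}, it still does so with probability $\exp\{-O(\delta^{-2})\}$ when it is fed pure noise. If $\delta^{-2}$ is a small power of the size of the formula, this contradicts our hypotheses. The task is to build such an $\cX$ without knowing the solution.

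\subsection{Spectrahedra}\label{sec:spec}
\subsubsection{Encoding the solutions of a formula}
A spectrahedron is a set $\{x\in\bR^n:S_0+\sum_ix_iS_i\succeq0\}$. Its data are the symmetric matrices $S_i$.
\begin{proposition}\label{prop:main}
Let $\Phi$ be a formula in $k\geq2$ variables, and let $1/\delta$ be a positive integer. In time $(k/\delta)^{O(1)}$ one can build a spectrahedron $\cX\subset\bR^n$ and a matrix $P\in\bR^{k\times n}$ for which the following holds, with a certain map $v:\{0,1\}^k\to\bR^n$.
\begin{itemize}
\item[\rm(i)] $\cX$ lies in the ball $\{\|x\|_2\leq2\}$. It contains the origin, a known ball of radius $(k/\delta)^{-O(1)}$, and $v(s)$ for every solution $s$ of $\Phi$. Moreover, $\|v(s)\|_2\geq1$, $Pv(s)=s$, and $Px\geq0$ on $\cX$.
\item[\rm(ii)] From any point within distance $1/20$ of $v(s)$, one can compute $s$ in polynomial time.
\item[\rm(iii)] For every $x\in\cX$ there is a set $\cS(x)$ of at most $72/\delta^2$ solutions of $\Phi$ such that
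\[
\mathrm{dist}\big(x,\,\mathrm{Lin}\{v(s):s\in\cS(x)\}\big)\leq\delta,\qquad Px\geq\tfrac{\delta^2}{40}\,s\quad\forall s\in\cS(x).
\]
\end{itemize}
\end{proposition}
The proof is in Section \ref{app:main}. The set $\cX$ is a moment relaxation \cite{Las} whose monomials run along walks of logarithmic length in an expander code \cite{SS}. The weighted Euclidean norm on $\cX$ measures how often two independent ``samples'' agree along a random walk.

Two known ingredients enter. The distance of an expander code has a sum-of-squares proof, which Jeronimo, Srivastava and Tulsiani \cite{JST} combine with conditioning to obtain list decoders. Expander walks amplify constant gaps to polynomial ones at polynomial cost \cite{AKSz,AFWZ}. We show that both arguments can be carried out together inside one moment matrix of polynomial size. The PCP theorem is not needed.

\subsubsection{Main result}
\begin{theorem}\label{thm:main}
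There is an absolute constant $c>0$ such that, under either {\rm(H1)} or {\rm(H2)}, no polynomial-time routine is $O(n^c)$-optimal on the problems
\[
\omega=x+\sigma\xi,\qquad x\in\cX,
\]
with $\cX$ a compact spectrahedron in $\bR^n$. Under {\rm(H2)}, this remains true if the running time is allowed an extra factor $2^{n^c}$.
\end{theorem}
{\bf Proof.} Assume that such a routine exists. Under (H2), let $\Phi$ be a uniquely satisfiable formula in $\ell$ variables. Under (H1), let $\Phi$ be obtained by (F1) from a satisfiable formula of length $\ell$, and condition on its being uniquely satisfiable. Apply Proposition \ref{prop:main} with $\delta=1/\lceil\ell^{1/4}\rceil$, and set $\sigma=\delta$. We have $n\leq\ell^C$ for an absolute constant $C$, and we take $c=1/(5C)$.

Let $s_*$ be the solution and $v=v(s_*)$. By (iii), $\cX$ lies within distance $\delta$ of $\bR v$. Projecting $\omega$ onto this line shows that $\RiskOpt\leq\delta+2\sigma=3\delta$. The risk of the routine is thus $O(\ell^{-1/20})$, which is at most $1/20$ for large $\ell$.

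Run the routine on $\omega=\sigma\xi$ and decode its output by (ii). Since $v\in\cX$ and $\|v\|_2\leq2$, Lemma \ref{lem:cm} shows that we obtain $s_*$ with probability at least
\[
0.81\exp\{-4/\delta^2\}=2^{-O(\sqrt\ell)}.
\]
Under (H1), this contradicts (F2), even after the loss of the factor $O(\ell)$ in (F1). Under (H2), it contradicts (F3), because $n^c\leq\ell^{1/5}$. \qed
\begin{corollary}
For some absolute constant $c>0$, it is NP-hard to approximate $\RiskOpt$ within a factor $n^c$ in the problems of Theorem \ref{thm:main}.
\end{corollary}
{\bf Proof.} Take $\delta=1/k$ and $\sigma=2$. If $\Phi$ has no solution, then $\|x\|_2\leq\delta$ on $\cX$ by (iii), and $\RiskOpt\leq1/k$. If it has a solution $s$, then (\ref{two}), applied to $0$ and $v(s)$, gives $\RiskOpt\geq1/2$. \qed

\paragraph{Remarks.} By (i), the hard sets are well conditioned, so convex optimization over them takes polynomial time. The proof of the theorem also works for the symmetric sets $\cX-\cX$, and for the root mean square risk.

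A polynomial loss is the most one can prove. On any convex $\cX$, the least squares estimate satisfies $\|A(\wh x-x)\|_2\leq2\sqrt{10m}\,\sigma$ with probability $0.9$. Applying (\ref{two}) to a suitable piece of the segment $[x,\wh x]$ shows that it is $O(\sqrt m)$-optimal. Our exponent $c$ is very small, and we do not determine the best one.

\subsection{A modification: unlimited time for the design}\label{sec:fixed}
In the problems just built, a linear estimate of rank one is nearly optimal, and the difficulty lies in finding it. One might hope that a good estimate, once designed, is always cheap to evaluate. To rule this out, we consider estimates computed by arbitrary Boolean circuits from the digits of $\omega$. Circuits of polynomial size cover, for example, linear and polyhedral estimates with any contrast matrix of polynomial bit length, evaluated to polynomially many digits.
\begin{theorem}\label{thm:fixed}
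For every rational $\gamma\in(0,1)$ there are $c>0$ and a sequence of problems {\rm(\ref{obs})} with spectrahedral signal sets, the $\ell$-th problem being computable in time $\ell^{O(1)}$, with the following property. If $\ell$ is large and a circuit of size at most $2^{\ell^\gamma}$ has risk at most $n^c\,\RiskOpt$ in the $\ell$-th problem, then a circuit of size $2^{O(\ell^\gamma)}$ factors all integers below $2^\ell$.
\end{theorem}
For comparison, the heuristic running time of the number field sieve is $2^{\ell^{1/3+o(1)}}$. The proof is in Section \ref{app:fixed}. It applies equally to any search problem in NP that has at most one witness per instance.

\subsection{Signal sets with an $\ell_1$-constraint}\label{sec:l1}
For indirect observations, the formula can be placed in the sensing matrix, and the signal set can be a standard one.
\begin{theorem}\label{thm:l1}
Assume {\rm(H2)}, and consider problems {\rm(\ref{obs})} with arbitrary $A$ and $\sigma$.
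\begin{itemize}
\item[\rm(a)] For every $\gamma\in(0,1)$, no polynomial-time routine is $O((\ln n)^{1-\gamma})$-optimal on the signal sets $\{x\in\bR^n:\|x\|_1\leq1\}$.
\item[\rm(b)] For some absolute constant $c>0$, no polynomial-time routine is $O(\exp\{c\sqrt{\ln n}\})$-optimal on the signal sets $\{x\in\bR^n:\|x\|_1\leq b,\ \|x\|_\infty\leq1\}$, $b>0$.
\end{itemize}
\end{theorem}
The proof is in Section \ref{app:l1}. It uses low-degree extensions and curves through prescribed points, which are standard in probabilistically checkable proofs \cite{BFLS,ALMSS}. Here they have to be analyzed for signed measures.

By (b), the near-optimality theory for ellitopes has no polynomial-time extension to the signal sets of \cite{JNdesign}. Part (a) excludes a constant loss and a loss of order $\sqrt{\ln n}$. It leaves open whether a higher power of $\ln n$ is attainable on the $\ell_1$-ball.

\section{Uncertain sensing matrix}\label{sec:unc}
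In this section the observation is (\ref{obsu}) and $\cX=\{x\in\bR^n:\|x\|_2\leq1\}$. Without uncertainty, this is the easiest case of the theory. The proofs are in Section \ref{app:unc}.

\subsection{Preliminaries: matrices of rank two}\label{sec:rank}
Let $\Phi$ be a formula with a unique solution, written as $s_*\in\{\pm1\}^k$. We index the coordinates of $\bR^n$ by the sets $S\subset\{1,...,k\}$ with $|S|\leq4$, the empty set coming first, and put $v_S=\prod_{i\in S}[s_*]_i$. With a collection of reals $y=\{y_U:|U|\leq8\}$ we associate the $n\times n$ matrix $[y_{S\triangle T}]$ and the signed measures
\[
\mu_I(a)=2^{-|I|}\sum_{S\subset I}y_S\prod_{i\in S}a_i,\qquad a\in\{\pm1\}^I,\quad|I|\leq4.
\]
Let $\cM_t$ consist of the matrices $[y_{S\triangle T}]$ for which $y_\emptyset=t$, and $\mu_I(a)=0$ whenever $a$ violates a clause with all its variables in $I$. Let $\Pi$ be the orthogonal projector onto $\cM_0^\perp$ in $\bR^{n\times n}$.

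We have $vv^T\in\cM_1$, and $\Pi$ is constant on $\cM_1$. Hence {\sl $\Pi(vv^T)$ can be computed by linear algebra, without knowing $s_*$.} On the other hand, $\Pi$ determines every matrix of rank one in a stable way. This follows from the next lemma, which is in the spirit of the flat extension theorem for moment matrices \cite{CF}.
\begin{lemma}\label{lem:rank}
There is an absolute constant $C$ such that $\|Z\|_\infty\leq C\|\Pi(Z)\|_\infty$ for all $Z\in\bR^{n\times n}$ of rank at most two.
\end{lemma}

\subsection{Random perturbations}
\begin{theorem}\label{thm:rand}
Let $\eta\sim\cN(0,I)$ be independent of $\xi$, and let $\gamma\in(0,1/2)$. Unless ${\rm NP}={\rm RP}$, no polynomial-time routine is $O(m^{1/2-\gamma})$-optimal on the problems of this section.
\end{theorem}
The benchmark is the minimax risk for this Gaussian distribution of $\eta$. An optimal estimate can then use the dependence of the covariance of $\omega$ on $x$. The theorem makes no claim about the worst-case risk over a family of distributions of $\eta$.

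\subsection{Uncertain-but-bounded perturbations}
\begin{theorem}\label{thm:ubb}
Let $\cU$ be either the unit Euclidean ball or the unit box, and let $a$ be a positive integer. Unless ${\rm NP}={\rm RP}$, no polynomial-time routine is $2^{n^a}$-optimal on the problems of this section.
\end{theorem}
Both theorems lie within the settings for which \cite{BJN} constructs estimates. Thus, unless ${\rm NP}={\rm RP}$, neither those estimates nor any efficient replacement can be near-minimax in general.

\appendix
\section{Proofs for Sections \ref{sec:spec} and \ref{sec:fixed}}
\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}
Set $\theta=\delta^2/36$ and $\tau=\theta^5$.

\paragraph{0$^o$. The code.} Fix a large constant $D$ with the following two properties.
\begin{itemize}
\item There is a binary linear code $C_0$ of length $D$, dimension at least $3D/4$ and distance at least $0.04D$. This follows from the Gilbert--Varshamov bound.
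\item For every $k$, one can build in polynomial time a simple $D$-regular graph on a vertex set $V$, $k\leq|V|\leq k^{O(1)}$, whose random walk matrix $W$ has norm at most $\lambda=1/200$ on vectors with zero sum \cite{LPS}.
\end{itemize}
A {\em codeword} assigns bits to the edges so that the $D$ bits at each vertex form a word of $C_0$. The codewords form a linear space of dimension at least $D|V|/2-D|V|/4\geq k$. After adding variables that are forced to be zero, we may assume that this dimension is $k$. We parameterize codewords by their restrictions $s\in\bF_2^k$ to a suitable set of $k$ edges. The word of $C_0$ at a vertex $u$ is called a {\em symbol} and denoted $c_u(s)$. It is linear in $s$, and every variable $s_i$ is a function of one symbol.

Let $t=O(\ln(k/\delta))$ be the smallest integer with
\begin{equation}\label{t}
|V|(899/900)^{t/2}\leq\tau.
\end{equation}
A {\em walk} is a sequence of $t$ vertices in which consecutive vertices are adjacent. For a walk or a vertex set $U$, we write $c_U=(c_u)_{u\in U}$.

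\paragraph{1$^o$. The spectrahedron.} Call a real function of $s$ {\em $j$-local} if it depends only on the symbols along some $j$ walks. In particular, a function of $j$ symbols is $j$-local. Let $\cV_j$ be the span of the $j$-local functions. The symbols are linear in $s$, so $\cV_j$ has a basis $\cF_j$ formed by the $j$-local characters $\chi(s)=(-1)^{a^Ts}$, and $\cF_8=\cF_4\cdot\cF_4$. Put
\[
n=|\cF_8|\leq\big(|V|D^t2^{Dt}\big)^8=(k/\delta)^{O(1)}.
\]
A linear functional $L$ on $\cV_8$ is {\em admissible} if
\[
L[1]\leq1,\qquad\big[L[\chi\chi']\big]_{\chi,\chi'\in\cF_4}\succeq0.
\]
Then $L[p^2]\geq0$ for $p\in\cV_4$. In particular, $L$ is nonnegative on nonnegative 4-local functions, and $|L[\chi]|\leq1$ on $\cF_8$. The evaluation $L_f$ at a point $f\in\bF_2^k$ is admissible.

For any functional $L$ and any walk $w$, put $\mu_w(a)=L[\one\{c_w=a\}]$, and define
\begin{equation}\label{norm}
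|L|^2=\bE_w\sum_a\mu_w(a)^2=\sum_{\chi\in\cF_8}\nu_\chi L[\chi]^2.
\end{equation}
The second equality is Parseval's identity. In it, $\nu$ is the distribution of a uniformly chosen character depending only on $c_w$, for a uniformly chosen $w$. Note that $|L_f|=1$. Let $d_\chi$ be the smallest positive multiple of $\theta^2/n$ that is at least $\sqrt{\nu_\chi}$, and let $x(L)=(d_\chi L[\chi])_{\chi\in\cF_8}$. The map $L\mapsto x(L)$ is a rational linear bijection, and
\begin{equation}\label{comp}
|L|\leq\|x(L)\|_2\leq|L|+\theta^2\max_\chi|L[\chi]|.
\end{equation}
Let $\phi(s)$ be the number of clauses violated by $s$, so that $\phi\in\cV_3$. Define
\[
\cX=\{x(L):L\hbox{ is admissible},\ L[\phi]\leq\tau\},\qquad v(f)=x(L_f),\qquad[Px(L)]_i=L[\one\{s_i=1\}].
\]
All claims of (i) are now immediate, except the existence of the inner ball. Let $J\geq1$ bound the number of clauses. Take $L[1]=\tau/(2J)$ and $L[\chi]=0$ for $\chi\neq1$, and change each of these values by at most $\tau/(4Jn)$. The moment matrix remains diagonally dominant. The Fourier coefficients of $\phi$ have $\ell_1$-norm at most $J$, so $L[\phi]\leq\tau$. This proves (i).

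\paragraph{2$^o$. The main inequality.} Consider the following functions of a pair $(s,s')$:
\[
\beta_u=\one\{c_u(s)\neq c_u(s')\},\qquad\alpha_u=1-\beta_u,\qquad\Delta=\bE_u\beta_u,\qquad\psi=\bE_w\one\{c_w(s)=c_w(s')\}.
\]
We claim that, for all admissible $L$ and $L'$, the functional $\Lambda=L\otimes L'$ satisfies
\begin{equation}\label{key}
\sum_{u\in V}\Lambda[\beta_u\psi]\leq\tau.
\end{equation}
Call a function of $(s,s')$ $j$-local if it depends only on the symbols of $s$ and $s'$ along some $j$ walks. A Kronecker product of positive semidefinite matrices is positive semidefinite, so $\Lambda$ is nonnegative on the squares of elements of $\cV_4\otimes\cV_4$. Applying this to $\sqrt g\,p$, we obtain
\begin{quote}
(!) {\sl $\Lambda[gp^2]\geq0$ whenever $g\geq0$ is 2-local and $p$ is a linear combination of 2-local functions.}
\end{quote}
For an edge $uu'$, let $\beta_{uu'}$ indicate that the two codewords differ on it. Since $\beta_u^2=\beta_u$,
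\begin{align*}
\Delta^2-0.035\Delta={}&\big[\Delta^2+\lambda\bE_u\beta_u^2-\bE_u\beta_u[W\beta]_u\big]+\bE_{uu'}\big[\beta_u\beta_{u'}-\beta_{uu'}\big]\\
&+\bE_u\Big[D^{-1}{\sum}_{u'\sim u}\beta_{uu'}-0.04\beta_u\Big].
\end{align*}
The first bracket is a positive semidefinite quadratic form in the $\beta_u$, hence a sum of squares of linear forms in them. The other brackets are 2-local and nonnegative, the last one by the distance of $C_0$. As $0.035\geq1/30$, (!) gives
\begin{equation}\label{dist}
\Lambda[\Delta(1-\Delta)p^2]\leq\tfrac{29}{30}\Lambda[\Delta p^2]
\end{equation}
for every linear combination $p$ of 1-local functions.

Now put $g_0(u)=1$, $g_{j+1}(u)=\alpha_u[Wg_j](u)$ and $\bar g_j=\bE_ug_j(u)$. Thus $g_j(u)$ is the fraction of walks from $u$ on whose first $j$ vertices the two codewords agree. For $j\leq t$ it is a linear combination of 1-local functions, and $\bar g_t=\psi$. Let
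\[
a_j=\Lambda[\Delta\bar g_j^2],\qquad e_j=\Lambda[\Delta\,\bE_ug_j(u)^2].
\]
Since $\bE_ug_j(u)^2-\bar g_j^2$ is a positive semidefinite form in the $g_j(u)$, (!) yields $0\leq a_j\leq e_j$.

Fix $j<t$ and set $h_u=[Wg_j](u)-\bar g_j$. The form $\lambda^2(\bE_ug_j(u)^2-\bar g_j^2)-\bE_uh_u^2$ is positive semidefinite as well, so
\[
\Lambda[\Delta\,\bE_uh_u^2]\leq\lambda^2(e_j-a_j).
\]
Because $g_{j+1}(u)^2=\alpha_u(\bar g_j+h_u)^2$, we have the identity
\[
\tfrac{31}{30}\alpha_u\bar g_j^2+31h_u^2-g_{j+1}(u)^2=\tfrac1{30}\alpha_u(\bar g_j-30h_u)^2+31\beta_uh_u^2.
\]
Multiply it by $\Delta$, average over $u$ and apply $\Lambda$. The right-hand side gives a nonnegative number by (!). Using (\ref{dist}), we get
\[
e_{j+1}\leq\tfrac{31}{30}\Lambda[\Delta(1-\Delta)\bar g_j^2]+31\lambda^2(e_j-a_j)\leq\tfrac{899}{900}a_j+31\lambda^2(e_j-a_j)\leq\tfrac{899}{900}e_j.
\]
Also $e_0=\Lambda[\Delta]\leq\Lambda[1]\leq1$. By (!), the form $p\mapsto\Lambda[\Delta p^2]$ is nonnegative on the span of $1$ and $\psi$. Hence
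\[
\Lambda[\Delta\psi]\leq\sqrt{\Lambda[\Delta]\,a_t}\leq(899/900)^{t/2},
\]
and (\ref{key}) follows from (\ref{t}).

\paragraph{3$^o$. Rounding.} Fix $L$ with $x(L)\in\cX$. Let $\mu_w(a)>0$. For a vertex set $U$ covered by three walks,
\[
\Prob_{w,a}\{c_U=b\}:=L[\one\{c_w=a,\ c_U=b\}]/\mu_w(a)
\]
is a probability distribution on the range of $c_U$. These distributions have consistent marginals. Put
\[
d(w,a)=\sum_{u\in V}\Big(1-\sum_b\Prob_{w,a}\{c_u=b\}^2\Big).
\]
Inequality (\ref{key}) with $L'=L$ reads
\begin{equation}\label{var}
\bE_w\sum_{a:\,\mu_w(a)>0}\mu_w(a)^2d(w,a)\leq\tau.
\end{equation}
Call $(w,a)$ {\em good} if $\mu_w(a)\geq\theta$ and $d(w,a)\leq0.1$. For a good pair, let $b_u$ be the most probable value of $c_u$. Then $\sum_u\Prob_{w,a}\{c_u\neq b_u\}\leq d(w,a)$, so
\begin{equation}\label{nine}
\Prob_{w,a}\{c_U=b_U\}\geq0.9\quad\hbox{for every $U$ covered by three walks.}
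\end{equation}
We use (\ref{nine}) three times.
\begin{itemize}
\item For $U$ an edge, it shows that neighboring symbols $b_u$ agree on their common edge. Thus $b_u=c_u(f)$ for all $u$, with some $f=f(w,a)\in\bF_2^k$.
\item For $U=w$, it gives $c_w(f)=a$.
\item For $U$ carrying the variables of a clause, it shows that $f$ satisfies the clause. Otherwise we would have $L[\phi]\geq0.9\theta>\tau$.
\end{itemize}
Let $\cS$ be the set of solutions obtained from good pairs. By (\ref{nine}), every $f\in\cS$ satisfies
\begin{equation}\label{heavy}
Px(L)\geq0.9\theta f=\tfrac{\delta^2}{40}f,\qquad m_w(f):=\mu_w(c_w(f))\geq0.9\theta\quad\hbox{for all walks }w.
\end{equation}

\paragraph{4$^o$. Proof of (iii).} For $f\neq f'$, inequality (\ref{key}) applied to $L_f$ and $L_{f'}$ shows that $c_w(f)=c_w(f')$ for at most a fraction $\tau$ of the walks. Let $M=2/\theta=72/\delta^2$. If $\cS$ contained $M$ distinct elements, some walk would separate them all, because $M^2\tau<1$. By (\ref{heavy}), this would give $L[1]\geq1.8$. Hence $|\cS|<M$.

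For $f\in\cS$, put
\[
\lambda_f=\bE_wm_w(f)\in[0,1],\qquad r_w=\sum_{u\in V}L[\one\{c_w=c_w(f),\ c_u\neq c_u(f)\}].
\]
The union bound gives $m_w(f)-m_{w'}(f)\leq r_w$ for all $w,w'$, so $m_w(f)-\lambda_f\leq r_w$. By (\ref{key}) with $L'=L_f$, we have $\bE_wr_w\leq\tau$. Since $m_w(f)-\lambda_f$ has zero mean,
\begin{equation}\label{flat}
\bE_w(m_w(f)-\lambda_f)^2\leq\bE_w|m_w(f)-\lambda_f|\leq2\tau.
\end{equation}
Let $R=L-\sum_{f\in\cS}\lambda_fL_f$, and compute $|R|^2$ from the first expression in (\ref{norm}). A walk that separates $\cS$ contributes
\[
\sum_{f\in\cS}(m_w(f)-\lambda_f)^2+\sum_{a\notin c_w(\cS)}\mu_w(a)^2.
\]
No pair $(w,a)$ in the second sum is good. Those with $\mu_w(a)<\theta$ contribute at most $\theta$, and the others contribute at most $10\tau$ on average, by (\ref{var}). The remaining walks form a fraction at most $M^2\tau/2$, and each contributes at most $(1+M)^2$. Together with (\ref{flat}), this gives
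\[
|R|^2\leq2M\tau+\theta+10\tau+\tfrac12M^2(1+M)^2\tau\leq20\theta.
\]
By (\ref{comp}), $\|x(R)\|_2\leq\sqrt{20\theta}+3\theta\leq6\sqrt\theta=\delta$. With (\ref{heavy}), this proves (iii).

\paragraph{5$^o$. Proof of (ii).} Let $\|x(L)-v(s)\|_2\leq1/20$, where $L$ need not be admissible. Then $|L-L_s|^2\leq1/400$. For each walk, choose $a$ maximizing $\mu_w(a)$. A walk with $a\neq c_w(s)$ contributes at least $1/2$ to the average defining $|L-L_s|^2$, so such walks form a fraction at most $1/200$. A majority vote among the walks starting at $u$ therefore yields $c_u(s)$ for all but a fraction $0.01$ of the vertices.

We finish with the usual iterative decoder \cite{SS,Zemor}. In one round, each vertex collects from its neighbors the bits on the common edges, and replaces its symbol by the nearest word of $C_0$. Suppose that the set $B$ of vertices with wrong symbols has density $p\leq0.01$. After the round, $u$ can be wrong only if $[W\one_B](u)\geq0.02$. Since $\bE_u([W\one_B](u)-p)^2\leq\lambda^2p$, such vertices have density at most $10^4\lambda^2p=p/4$. After $O(\ln|V|)$ rounds, all symbols are correct. \qed

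\subsection{Proof of Theorem \ref{thm:fixed}}\label{app:fixed}
\paragraph{1$^o$.} Put $\delta=1/\lceil\ell^{\gamma/4}\rceil$, $\vartheta=\delta^2/40$, $M=4/\vartheta$ and $Q=M\ell+1$. Consider a circuit of polynomial size which takes an integer $2\leq z<2^\ell$ and a string, and checks that the string is the canonical encoding of the prime factorization of $z$ \cite{AKS}. Let it also compute the bits $\one\{z\equiv b\bmod p\}$, for the first $Q$ primes $p$ and all $0\leq b<p$. Introducing one variable per gate, we get a formula in $k=\ell^{O(1)}$ variables with exactly one solution $s(z)$ for each $z$.

Apply Proposition \ref{prop:main}, and let $P'$ consist of the rows of $P$ that correspond to the pairs $(p,b)$. Add to the description of $\cX$ the constraint $\sum_{p,b}[P'x]_{p,b}\leq Q$, which all vectors $v(s(z))$ satisfy. The observation is
\[
\omega'=x+\sigma\xi',\qquad\omega''=800k\,P'x+\sigma\xi'',\qquad\sigma=\delta^2.
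\]

\paragraph{2$^o$.} We show that $\RiskOpt\leq58\delta$. With probability at least $0.95$, we have $\|\xi''\|_\infty\leq5k$, so that $\omega''/(800k)$ approximates every entry of $P'x$ within $\vartheta/4$. Assume that this happens.

Let $\cH$ be the set of pairs $(p,b)$ whose estimated entry is at least $3\vartheta/4$. The true entries at these pairs are at least $\vartheta/2$, so $|\cH|\leq2Q/\vartheta$. Let $\cZ$ consist of the integers $z$ for which all $Q$ pairs $(p,z\bmod p)$ lie in $\cH$. By (iii), $\cS(x)\subset\{s(z):z\in\cZ\}$.

Two distinct integers below $2^\ell$ share fewer than $\ell$ pairs. Thus $M$ elements of $\cZ$ would cover at least $MQ-M^2\ell/2>2Q/\vartheta$ pairs, and we conclude that $|\cZ|<M$. Project $\omega'$ onto the span of the vectors $v(s(z))$, $z\in\cZ$. This span is independent of $\xi'$. With conditional probability at least $0.95$, the error is therefore at most $\delta+\sigma\sqrt{20M}\leq58\delta$.

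\paragraph{3$^o$.} We have $n\leq\ell^C$ for some constant $C$; take $c=\gamma/(5C)$. For large $\ell$, a circuit as in the theorem has risk at most $1/20$. Given $z$, we know $P'v(s(z))$, so we can sample the block $\omega''$ for the signal $v(s(z))$. Replace $\omega'$ by pure noise, run the circuit and decode. By Lemma \ref{lem:cm}, we obtain the factorization with probability at least $0.81\exp\{-4/\delta^4\}=2^{-O(\ell^\gamma)}$.

Repeating $2^{O(\ell^\gamma)}$ times and checking the results makes the failure probability less than $2^{-\ell}$. Some choice of the random bits then works for all $z$. \qed

\section{Proof of Theorem \ref{thm:l1}}\label{app:l1}
Let $\Phi$ be a formula in $k$ variables with a unique solution $s_*$. We use integer parameters $h,r,e$:
\begin{itemize}
\item in case (a), $e\geq2$ is a constant with $2\gamma e>1$, $r=2e-1$ and $h=\lceil k^{1/r}\rceil$;
\item in case (b), $e=1$, $h=2$ and $r=\lceil\log_2k\rceil$.
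\end{itemize}
Adding variables that are forced to be zero, we may assume that $k=h^r$; this changes $k$ by a bounded factor. We also add the clause $s_i\vee\neg s_i$ for every $i$.

\paragraph{1$^o$. Tests.} Let $\bF=\bF_q$, with a prime $q$ chosen below. Index the variables by $H^r$, where $H=\{0,...,h-1\}\subset\bF$. Let $f:\bF^r\to\bF$ be the polynomial of degree less than $h$ in each variable that equals $s_*$ on $H^r$.

A {\em test} is a list of $h+1$ points of $\bF^r$, possibly with repetitions, together with a set of allowed lists of values. With every $u\in\bF^r$ we associate the following $J=O(k^3)$ tests.
\begin{itemize}
\item For each clause: the values at its variables lie in $\{0,1\}$ and satisfy it.
\item For each $j\leq r$ and $b\in H^{r-j}$: the value at $(u_1,...,u_j,b)$ is obtained by Lagrange interpolation from the values at $(u_1,...,u_{j-1},i,b)$, $i\in H$.
\end{itemize}
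The polynomial $f$ passes all tests. Conversely, by uniqueness of $s_*$ and induction on $j$,
\begin{quote}
(!!) {\sl A function that passes all tests associated with $u$ takes the value $f(u)$ at $u$.}
\end{quote}
Put $d=rh(h+2)$ and $\cT=\bF\setminus\{0,...,h\}$. Choose $q=k^{O(1)}$ so that $|\cT|\geq dJ^2k^8$, and let $N=q^r$.

\paragraph{2$^o$. The subspace.} A {\em curve} of a test is a polynomial map $\zeta:\bF\to\bF^r$ of degree at most $h+2$ such that $\zeta(0),...,\zeta(h)$ are the points of the test. Each of the $NJ$ tests has $q^{2r}$ curves, and we regard curves of different tests as distinct. A {\em flat} is an affine map $\pi:\bF^e\to\bF^r$. Consider collections $(x,y)$ of the following real signed measures:
\begin{itemize}
\item for each point $z\in\bF^r$, a measure $x_z$ on $\bF$;
\item for each curve $\zeta$, a measure $y_\zeta$ on the univariate polynomials $g$ of degree at most $d$ for which $(g(0),...,g(h))$ is allowed by the test;
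\item for each flat $\pi$, a measure $y_\pi$ on the polynomials $g$ of degree at most $rh$ in $e$ variables.
\end{itemize}
Let $E$ be the linear subspace defined by two requirements.
\begin{itemize}
\item[(E1)] The images of $y_\zeta$ and $y_\pi$ under $g\mapsto g(t)$ are $x_{\zeta(t)}$ and $x_{\pi(t)}$, respectively, for all $t$.
\item[(E2)] The image of $y_\zeta$ under $g\mapsto(g(t),g(t'))$ depends only on the pair $(z,z')=(\zeta(t),\zeta(t'))$.
\end{itemize}
We denote the image in (E2) by $Y_{z,z'}$. Note that $Y_{z,z'}(a,b)=Y_{z',z}(b,a)$. The collection $(x^*,y^*)$ of unit masses at $f(z)$, $f\circ\zeta$ and $f\circ\pi$ belongs to $E$.
\begin{lemma}\label{lem:thin}
Let $(x,y)\in E$ satisfy $\bE_z\|x_z\|_1+\bE_\zeta\|y_\zeta\|_1+\bE_\pi\|y_\pi\|_1\leq1$. In case {\rm(b)}, assume also that $\|x\|_\infty\leq1$. Then $\lambda=\bE_ux_u(f(u))\in[-1,1]$ satisfies
\[
\bE_z\|x_z-\lambda x^*_z\|_2^2\leq64/k^2.
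\]
\end{lemma}
We prove the lemma in the next two steps.

\paragraph{3$^o$. An entrywise bound.} For a curve $\zeta$ and $t\in\cT$, define $\Xi_{\zeta,t}\geq0$ by
\[
\Xi_{\zeta,t}^2=\sum_{g\neq g':\ g(t)=g'(t)}|y_\zeta(g)|\,|y_\zeta(g')|.
\]
Distinct polynomials agree at no more than $d$ points, so $\bE_t\Xi_{\zeta,t}\leq\sqrt{d/|\cT|}\,\|y_\zeta\|_1$.

Given $u,z\in\bF^r$, choose for each test of $u$ a pair $(\zeta,t)$ minimizing $\Xi_{\zeta,t}$ subject to $\zeta(t)=z$. Let $\Xi(u,z)$ be the largest of these $J$ minima. For a random curve of a test and $t\in\cT$, the point $\zeta(t)$ is uniform. Therefore
\begin{equation}\label{Xi}
\bE_{u,z}\Xi(u,z)\leq J\sqrt{d/|\cT|}\leq k^{-4}.
\end{equation}
We claim that, for all $a,b\in\bF$,
\begin{equation}\label{Y}
\big|Y_{u,z}(b,a)-x_z(a)\one\{b=f(u)\}\big|\leq3\,\Xi(u,z).
\end{equation}
Fix $a$, write $\Xi=\Xi(u,z)$, and consider a test with its chosen pair $(\zeta,t)$. Among the polynomials with $g(t)=a$, let $\bar g$ have the largest weight $|y_\zeta(g)|$. Denote this weight by $w$, and the total weight of these polynomials by $T$. Then $\Xi^2\geq T^2-Tw\geq(T-w)^2$. Hence, for every point $p=\zeta(i)$ of the test and every $b$,
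\begin{equation}\label{Yp}
\big|Y_{p,z}(b,a)-x_z(a)\one\{b=\bar g(i)\}\big|\leq T-w\leq\Xi.
\end{equation}
If $|x_z(a)|\leq2\Xi$, then (\ref{Y}) follows from (\ref{Yp}) with $p=u$. Otherwise, $\bar g(i)$ is the only $b$ with $|Y_{p,z}(b,a)|>\Xi$. It therefore depends on $p$ only, and not on the test or on $i$. The resulting function of $p$ passes all tests of $u$, so its value at $u$ is $f(u)$ by (!!). Again (\ref{Y}) follows from (\ref{Yp}).

Apply (\ref{Y}) to both sides of $Y_{u,z}(f(u),a)=Y_{z,u}(a,f(u))$. This gives
\[
\big|x_z(a)-x_u(f(u))\one\{a=f(z)\}\big|\leq3\,\Xi(u,z)+3\,\Xi(z,u).
\]
Put $(x',y')=(x,y)-\lambda(x^*,y^*)\in E$. Averaging over $u$ and using (\ref{Xi}), we obtain
\[
\bE_z\|x'_z\|_\infty\leq6k^{-4}.
\]

\paragraph{4$^o$. Exceptional points.} We have $\bE_z\|x'_z\|_1\leq2$ and $\bE_\pi\|y'_\pi\|_1\leq2$. The set $Z=\{z:\|x'_z\|_\infty>k^{-2}\}$ has density $p\leq6k^{-2}$. The points outside $Z$ contribute at most $2k^{-2}$ to $\bE_z\|x'_z\|_2^2$.

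Let $\ell(z)=\|x'_z\|_1\one\{z\in Z\}$, and for $\rho>0$ let $p_\rho\leq p$ be the density of $\{\ell>\rho\}$. The $q^e$ points of a random flat are uniform and pairwise independent. By the second moment inequality, the flat meets $\{\ell>\rho\}$ with probability at least $p_\rho/(q^{-e}+p_\rho)$. When it does, $\|y'_\pi\|_1>\rho$ by (E1). Thus
\begin{equation}\label{hit}
p_\rho\leq(q^{-e}+p_\rho)\,\Prob_\pi\{\|y'_\pi\|_1>\rho\}.
\end{equation}
In case (b), integration over $\rho$ gives $\bE_z\ell\leq2(q^{-1}+p)$. Since $\|x'\|_\infty\leq2$, the points of $Z$ contribute at most $4(q^{-1}+p)\leq28k^{-2}$.

In case (a), a nonzero $p_\rho$ is at least $q^{-r}=q^{1-2e}$. So (\ref{hit}) implies
\[
\sqrt{p_\rho}\leq(q^{-1/2}+\sqrt p)\,\Prob_\pi\{\|y'_\pi\|_1>\rho\}.
\]
By Minkowski's inequality, $(\bE_z\ell^2)^{1/2}\leq\int_0^\infty\sqrt{p_\rho}\,d\rho\leq2(q^{-1/2}+\sqrt p)$. The points of $Z$ thus contribute at most $8(q^{-1}+p)\leq56k^{-2}$. Lemma \ref{lem:thin} is proved.

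\paragraph{5$^o$. The estimation problem.} Let $N_c$ and $N_f$ be the numbers of curves and flats. We identify $(x,y)$ with the vector in $\bR^n$ that lists the entries of all $x_z$ once, and the entries of all $y_\zeta/(NN_c)$ and $y_\pi/(NN_f)$ $N^2$ times each. Then $E$ becomes a subspace of $\bR^n$. The $\ell_1$-norm of this vector is $N$ times the sum of the three averages in Lemma \ref{lem:thin}. The Euclidean norm of its $y$-part is at most $\bE_\zeta\|y_\zeta\|_1+\bE_\pi\|y_\pi\|_1$.

From now on, $x$ denotes a vector of $\bR^n$. Let $\cX=\{x:\|x\|_1\leq3N\}$ in case (a), where the radius is immaterial by scaling. In case (b), intersect this ball with the unit box. The vector $v$ representing $(x^*,y^*)$ lies in $\cX\cap E$, and $\|v\|_2\leq2\sqrt N$. Applying Lemma \ref{lem:thin} to $x/3$, and using $N\geq k^2$, we get
\begin{equation}\label{needle}
\mathrm{dist}(x,\bR v)\leq3\big(8\sqrt N/k+3\big)\leq33\sqrt N/k\qquad\forall x\in\cX\cap E.
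\end{equation}
Let $R\leq k$ be a positive integer, $\sigma=\lceil\sqrt N\rceil/R\geq1$, and let $\Pi$ be the orthogonal projector onto $E^\perp$. The observation is
\[
\omega'=x+\sigma\xi',\qquad\omega''=10n^2\sigma\,\Pi x+\sigma\xi''.
\]
Let $x^0\in\cX$ be the least squares fit to $\omega''$. With probability at least $0.95$, we have $\|\xi''\|_2\leq5n$, and then $\|\Pi(x-x^0)\|_2\leq1/n$. In that case $(I-\Pi)(x-x^0)\in3\cX\cap E$, so $x-x^0$ is within $100\sigma$ of $\bR v$ by (\ref{needle}). Add to $x^0$ the projection of $\omega'-x^0$ onto $\bR v$. This estimate shows that
\[
\RiskOpt\leq102\sigma.
\]

\paragraph{6$^o$. The reduction.} If $R\geq1020\varkappa$, a $\varkappa$-optimal routine has risk at most $\sqrt N/5$. We have $\Pi v=0$ and $\|v\|_2\leq2R\sigma$. By Lemma \ref{lem:cm}, on pure noise the routine returns a point within $\sqrt N/5$ of $v$ with probability at least $0.81\exp\{-4R^2\}$.

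Given such a point, label each $z$ by the position of the largest entry in its block. The label differs from $f(z)$ for at most a fraction $2/25$ of the points. Fix $b\in H^r$. For more than half of the directions $z\in\bF^r$, at most a quarter of the labels at the points $b+tz$, $t\neq0$, are wrong. For these directions, $f(b+tz)$ is the only polynomial in $t$ of degree at most $rh$ that fits three quarters of the labels. Exhaustive search and a majority vote give $f(b)$. We thus recover $s_*$ in time $q^{O(rh)}=2^{o(k)}$.

It remains to choose $R$. By construction, $\ln n=O\big((re+d+(rh+1)^e)\ln k\big)$.
\begin{itemize}
\item In case (a), $\ln n=O(k^{e/r}\ln k)$ and $(1-\gamma)e/r<1/2$. Take $R=\lceil k^\beta\rceil$ with $(1-\gamma)e/r<\beta<1/2$.
\item In case (b), $\ln n=O(\ln^2k)$, so $\exp\{c\sqrt{\ln n}\}\leq k^{1/4}$ for a small $c$. Take $R=\lceil k^{1/3}\rceil$.
\end{itemize}
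In both cases $R\geq1020\varkappa$ for large $k$, the total running time is $2^{o(k)}$, and the success probability is $2^{-o(k)}$. This contradicts (F3). \qed

\section{Proofs for Section \ref{sec:unc}}\label{app:unc}
We use the notation of Section \ref{sec:rank}. Note that $s_*$ can be read off the signs of any vector at distance less than $1/n$ from $x_*=v/n\in\cX$.

\subsection{Proof of Lemma \ref{lem:rank}}
Put $\varepsilon=\|\Pi(Z)\|_\infty$ and $Z-\Pi(Z)=[y_{S\triangle T}]\in\cM_0$. It suffices to show that $|y_U|=O(\varepsilon)$ for all $U$.

\paragraph{1$^o$.} For $|I|\leq4$, the symmetric matrix $[y_{S\triangle T}]_{S,T\subset I}$ has the eigenvalues $2^{|I|}\mu_I(a)$. It is within spectral distance $2^{|I|}\varepsilon$ of a matrix of rank at most two. Hence at most two assignments $a\in\{\pm1\}^I$ are {\em large}, meaning that $|\mu_I(a)|>\varepsilon$.

\paragraph{2$^o$.} Suppose that $|y_{\{i\}}|>16\varepsilon$ for some $i$. For $I\ni i$, each of the two classes $\{a:a_i=\pm1\}$ has at most 8 elements, and its total mass is $\pm y_{\{i\}}/2$. Each class therefore contains a large assignment, and exactly one by 1$^o$.

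The restriction of this assignment to a set $I'$ with $i\in I'\subset I$ is again large. Indeed, $\mu_{I'}$ is a marginal of $\mu_I$, so the mass of the restriction differs from the mass of the class by at most $7\varepsilon$. Thus the large assignments are the restrictions of two global assignments, which differ at $i$.

Take $I$ to consist of $i$ and the variables of a clause. Assignments violating the clause have zero mass, so both global assignments satisfy it. We have found two solutions of $\Phi$, a contradiction. Hence $|y_{\{i\}}|\leq16\varepsilon$ for all $i$.

\paragraph{3$^o$.} Let $2\leq|U|\leq8$. Choose distinct $S_1,S_2,S_3\subset U$ with $|S_j|\leq4$ and $|U\setminus S_j|\leq4$. In the submatrix of $[y_{S\triangle T}]$ with rows $S_j$ and columns $U\setminus S_j$, the diagonal entries equal $y_U$, and the other entries are indexed by proper subsets of $U$. This submatrix is within spectral distance $3\varepsilon$ of a singular matrix. Therefore
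\[
|y_U|\leq3\varepsilon+2\max_{U'\subsetneq U}|y_{U'}|,
\]
and induction on $|U|$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:rand}}
\paragraph{1$^o$.} Define symmetric matrices $Q_{ST}$ by $x^TQ_{ST}x=[\Pi(xx^T)]_{ST}$. Their spectral norms are at most 1. Thus each of the $n^2+1$ matrices $Q=I$ and $Q=2I+Q_{ST}$ satisfies $I\preceq Q\preceq3I$. In polynomial time, it can be written as $C_Q^TC_Q$ with $C_Q$ rational and rectangular. To do so, take an $LDL^T$ factorization, write each pivot as $a/b=ab/b^2$, and split $ab$ into squares using its binary expansion.

Put $J=n^{\lceil5/\gamma\rceil}$ and $\sigma=1/J$. We observe
\[
\omega_0=(5I+G)x+\sigma\xi_0,\qquad\omega_{Q,j}=\eta_{Q,j}^TC_Qx+\sigma\xi_{Q,j},\quad j\leq J,
\]
where $\eta$ collects the entries of the matrix $G$ and of the vectors $\eta_{Q,j}$. This is a problem (\ref{obsu}) with $m=O(n^2J)$. Its blocks are independent, and
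\[
\omega_0\sim\cN\big(5x,(\|x\|_2^2+\sigma^2)I\big),\qquad\omega_{Q,j}\sim\cN(0,x^TQx+\sigma^2).
\]

\paragraph{2$^o$.} We show that $\RiskOpt=O(n^2/\sqrt J)$. Let $\wt x$ minimize
\[
\max_Q\Big|J^{-1}{\sum}_j\omega_{Q,j}^2-z^TQz-\sigma^2\Big|
\]
over $z\in\cX$. By Chebyshev's inequality and the union bound, with probability at least $0.95$ the value at $z=x$ is $O(n/\sqrt J)(\|x\|_2^2+\sigma^2)$. On this event, the same bound holds for $\|\Pi(\wt x\wt x^T-xx^T)\|_\infty$. By Lemma \ref{lem:rank},
\[
\|\wt x-x\|_2\|\wt x+x\|_2\leq\sqrt2\,\|\wt x\wt x^T-xx^T\|_\Fro\leq\rho\,(\|x\|_2^2+\sigma^2),\qquad\rho=O(n^2/\sqrt J).
\]
For large $n$, we have $\rho\leq1/20$. Let $d$ be the smaller factor on the left; the larger one is at least $\max[d,\|x\|_2]$. Our estimate is $\pm\wt x$, with the sign of $\wt x^T\omega_0$.

If $\|x\|_2\leq\sigma$, then $d\leq\sigma$, and the error is at most $3\sigma$ for either sign. Otherwise, $d\leq2\rho\|x\|_2\leq0.1\|x\|_2$; say $d=\|\wt x-x\|_2$. Given $\wt x$, the variable $\wt x^T\omega_0/\|\wt x\|_2$ is Gaussian, with mean at least $4.5\|x\|_2$ and variance at most $2\|x\|_2^2$. It is positive with probability at least $0.99$, and then the error is at most $2\rho$.

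\paragraph{3$^o$.} An $O(m^{1/2-\gamma})$-optimal routine therefore has risk $O(n^3J^{-\gamma})$, which is less than $1/n$ for large $n$. For the signal $x_*$, we know $\|x_*\|_2^2=1/n$ and $\Pi(x_*x_*^T)$. So we can sample all $\omega_{Q,j}$, and we know the covariance of $\omega_0$. Replace the mean of $\omega_0$ by zero and run the routine. By Lemma \ref{lem:cm}, we obtain $s_*$ with probability at least $0.81e^{-25}$. By (F1), ${\rm NP}={\rm RP}$. \qed

\subsection{Proof of Theorem \ref{thm:ubb}}
For $\eta\in\bR^{n-1}$, put
\[
A[\eta]x=\Pi\big([1;n\eta]\,x^T\big)\in\bR^{n\times n}.
\]
This is of the form (\ref{obsu}) with $m=n^2$. The matrix $[1;n\eta]x^T-[1;n\eta'][x']^T$ has rank at most two, and its first row is $(x-x')^T$. By Lemma \ref{lem:rank},
\[
\|x-x'\|_2\leq C\sqrt n\,\|A[\eta]x-A[\eta']x'\|_\Fro.
\]
The least squares fit over $(x,\eta)\in\cX\times\cU$ thus has risk $O(n^{3/2}\sigma)$. Take $\sigma=2^{-n^{a+1}}$. For large $n$, a $2^{n^a}$-optimal routine then has risk less than $1/n$.

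Define $\eta_*$ by $[1;n\eta_*]=v$, so that $\eta_*\in\cU$. The mean $A[\eta_*]x_*=\Pi(vv^T)/n$ is known, so we can sample the corresponding observation. On it, the routine reveals $s_*$ with probability at least $0.9$. By (F1), ${\rm NP}={\rm RP}$. \qed

\end{document}
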